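# Minimal degrees of étale covers of the affine line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>0$. Every curve over $k$ has a map to the projective line which is branched only over $\infty$ and sends $s$ prescribed points to $\infty$. We show that for a general $s$-pointed curve of genus $g\ge2$, the least degree of such a map is $\lceil p(3g-1+s)/2\rceil-g+1$. We also show that on every $s$-pointed curve of genus $g$, the least degree exceeds this number by at most $p$.

## 1. Introduction

This paper determines the optimal degree in the wild form of Belyi's theorem for a general curve.

### 1.1. Background

Fix an algebraically closed field $k$ of characteristic $p>0$. Let $X$ be a smooth, connected, projective curve of genus $g\ge2$ over $k$, and let $\Sigma\subseteq X(k)$ be a set of $s\ge0$ points. A *wild Belyi map* for $(X,\Sigma)$ is a finite morphism $f:X\to\mathbb P^1$ which is étale over $\mathbb A^1$ and sends $\Sigma$ to $\infty$. Equivalently, $f$ is a rational function with $df\neq0$ which has a pole at every zero of $df$ and at every point of $\Sigma$.

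Such maps always exist. This goes back to Abhyankar [Abh57]; see also Katz [Kat88], and Kedlaya [Ked05] for higher dimensions. We write $\beta(X,\Sigma)$ for the least degree of a wild Belyi map. The genus alone does not force it to be large, since the curves $y^p-y=h(x)$, with $h$ a polynomial, have unbounded genus and maps of degree $p$ with one branch point.

### 1.2. Results

The usual existence proof composes a given map with an additive polynomial, and the resulting bound on $\beta$ is exponential in $g$. One can instead add a $p$-th power with poles at the ramification points. Starting from a map of least degree, this gives a bound of about $p(3g+s)$. Wakabayashi [Wak22] studied effective versions of Belyi's theorem in characteristic $p$, and Zapponi [Zap08] studied the special curves which have a wild Belyi map with only one pole. To our knowledge, the value of $\beta$ on a general curve was not known, even asymptotically.

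Define
$$N:=\left\lceil\frac{p(3g-1+s)}{2}\right\rceil-g+1 .$$

**Theorem 1.1.** *Let $p$ be any prime, and let $g\ge2$ and $s\ge0$.*

1. *Every pair $(X,\Sigma)$ satisfies $\beta(X,\Sigma)\le N+p$.*
2. *On a dense open subset of $\mathcal M_{g,s}$, we have $\beta(X,\Sigma)=N$.*

For example, the least degree of a map with one branch point on a general curve of genus $g$ is $2g$ when $p=2$, and it is $\lfloor 7g/2\rfloor$ when $p=3$. The theorem also shows that the best bound valid on all of $\mathcal M_{g,s}$ lies between $N$ and $N+p$.

### 1.3. Strategy

For a separable map $f:X\to\mathbb P^1$, let $d_x$ be the exponent of the different at $x$, and put
$$z(f):=\sum_{x\in X}\left\lfloor d_x/p\right\rfloor .$$
Covers with a fixed branch locus depend on at most $z(f)$ parameters. This gives the lower bound on $\beta$. Parameter counts of this kind for wild covers appear in [FM02] and [Oss05]. We prove the version we need, because we also use the case of equality.

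The count shows that a map of degree $N$ must have ramification divisor divisible by $p$, apart from at most one point. We obtain such maps from rank two subsheaves of a Frobenius pushforward. These subsheaves were used by Lange–Pauly [LP08] and Joshi–Pauly [JP15] to construct Frobenius-destabilized bundles and the dormant opers of Mochizuki [Moc99], and we follow [JP15] in producing them with a theorem of Hirschowitz. The link between such objects and ramified maps appears in genus zero in [Moc99] and [Oss09].

The construction yields an exact differential, and we need a primitive of it with few poles. This requires a certain divisor of degree $g$ to be non-special. We prove that it is by showing that, when the parameter count is an equality, the Frobenius images of the wild ramification points move independently.

Section 2 reduces Theorem 1.1 to Theorems 2.5 and 2.7, which are proved in Sections 3 and 4.

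## 2. Exact differentials and refined statements

Put $w=g-1+s$, and let $\epsilon\in\{0,1\}$ be congruent to $pw$ modulo $2$. Then
$$2g-2+2N=p(3g-1+s)+\epsilon .$$
The Riemann–Hurwitz formula says that $\sum d_x=2g-2+2\deg f$. Hence for any integer $c$,
$$\deg f\le N+pc\quad\Longrightarrow\quad z(f)\le 3g-1+s+2c. \tag{2.1}$$
If the bound on $z(f)$ in (2.1) is attained, then at most one $d_x$ is prime to $p$.

For a divisor $D$, we write $D_x$ for its coefficient at $x$, and $L(D)=H^0(X,\mathcal O(D))$.

**Definition 2.1.** An *admissible form of defect* $a\ge0$ on $(X,\Sigma)$ is a non-zero exact rational differential $\omega$, together with an expression
$$\operatorname{div}\omega=pW-2T+R$$
in which $T$ and $R$ are effective, such that:

1. $\deg W=w-2a$ and $\deg R=\epsilon$;
2. $T_x\le 1+R_x$ for all $x$;
3. at most $a$ points of $\Sigma$ lie outside $T$.

Taking degrees, we find that
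$$\deg T=N-p(g+a)\qquad\text{and}\qquad \deg W>0. \tag{2.2}$$
Multiplying $\omega$ by a $p$-th power, we may replace $W$ by any linearly equivalent divisor. If $x$ lies in $T$ and $W_x\le0$, then $\omega$ has a pole at $x$, and so does every primitive of $\omega$.

**Lemma 2.2.** *Let $\omega$ be admissible, and let $D$ be an effective divisor with $D\ge-W$ and $h^1(D)=0$. Then $\omega=df$ for some $f\in L(T+pD)$.*

*Proof.* Write $\omega=df_0$. Expand $f_0$ in a uniformizer at $x$. All terms of degree at most $\operatorname{ord}_x\omega$ have exponent divisible by $p$. Removing them, we obtain $u_x\in k(X)$ with
$$\operatorname{ord}_x(f_0+u_x^p)\ge \operatorname{ord}_x\omega+1\ge pW_x-T_x\ge -pD_x-T_x .$$
We need only the last bound, and for almost all $x$ it holds with $u_x=0$. Thus we may take $(u_x)$ to be an adele. Since $h^1(D)=0$, there is a $u\in k(X)$ with $\operatorname{ord}_x(u-u_x)\ge-D_x$ for all $x$. Take $f=f_0+u^p$. ∎

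**Proposition 2.3.** *If $(X,\Sigma)$ has an admissible form, then $\beta(X,\Sigma)\le N+p$. If $s=0$ and the form has positive defect, then $\beta(X,\Sigma)\le N$.*

*Proof.* Let $P=R$ if $\epsilon=1$, and let $P$ be any point otherwise. Let $m$ be the least integer with $h^0(mP-W)>0$. Then $m\ge\deg W>0$, and $mP-W$ is equivalent to an effective divisor $D_0$ with $h^0(D_0)=1$. We may assume that $W=mP-D_0$. Away from $P$, the form $\omega$ then has no zeros, and it has a pole at every point of $T$.

Adding general points to $D_0$, we obtain a divisor $D_1\ge D_0$ of degree $g$ with $h^1(D_1)=0$. Lemma 2.2 gives a primitive $f_1\in L(T+pD_1)$.

Let $Z$ be the reduced divisor consisting of $P$ and the points of $\Sigma$ outside $T$. For each $x\in Z$ we have $h^0(D_1+x)>h^0(D_1)$. Hence for general $u\in L(D_1+Z)$, the function $f=f_1+u^p$ has a pole at every point of $Z$. It is therefore a wild Belyi map, and by (2.2),
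$$\deg f\le\deg T+p(g+\deg Z)=N+p(\deg Z-a).$$
Both claims follow, because $\deg Z\le a+1$, and $\deg Z=1$ when $s=0$. ∎

To save the last $p$ in the degree, we place $W$ on $g$ points.

**Definition 2.4.** An effective divisor $D$ of degree $g$ *carries* an admissible form if
$$W\ge-D,\qquad \operatorname{supp}W\subseteq\operatorname{supp}D,\qquad \operatorname{supp}R\subseteq\operatorname{supp}D\cup\Sigma .$$
When the defect is zero, we also require $D$ to be reduced.

For example, take $p=3$, $g=2$, $s=0$, so that $N=7$ and $\epsilon=1$. An exact form with divisor $3P-2T+R$, for distinct points $P,T,R$, is carried by $P+R$. A primitive with polar divisor $3P+3R+T$ is a wild Belyi map of degree $7$.

The next two results refine Theorem 1.1.

**Theorem 2.5.** *For every $(X,\Sigma)$, at least one of the following holds:*

1. *some admissible form is carried by a divisor $D$;*
2. *$s=0$, and there is an admissible form of positive defect.*

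Let $b(f)$ be the number of points in the union of $f(\Sigma)$ and the branch locus of $f$.

**Theorem 2.6.** *There is a dense open $U\subseteq\mathcal M_{g,s}$ such that the following hold for $(X,\Sigma)\in U(k)$.*

1. *Every separable $f:X\to\mathbb P^1$ of degree at most $N$ satisfies $b(f)+z(f)\ge3g+s$.*
2. *If $D$ carries an admissible form, then the form has defect zero and $h^0(D)=1$.*

*Proof that Theorems 2.5 and 2.6 imply Theorem 1.1.* Part (1) follows from Theorem 2.5 and Proposition 2.3.

Let $(X,\Sigma)\in U(k)$. A wild Belyi map $f$ of degree at most $N$ has $b(f)=1$, so
$$2g-2+2\deg f\ge p\,z(f)\ge p(3g-1+s).$$
Thus $\beta(X,\Sigma)\ge N$.

In case (2) of Theorem 2.5, Proposition 2.3 gives the reverse inequality. In case (1), the form has defect zero, so $\Sigma\subseteq\operatorname{supp}T$. Moreover, $D$ is reduced and $h^1(D)=0$. By Lemma 2.2, the form has a primitive $f\in L(T+pD)$, and $\deg(T+pD)=N$.

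Let $\nu$ be the number of points of $D$ which are not poles of $f$. The points of $\Sigma$ outside $D$ are poles, since they lie in $T$ and not in $W$. All zeros of $df$ lie in $D\cup\Sigma$. Hence $b(f)\le1+\nu$. Also $\deg f\le N-p\nu$, so (2.1) gives
$$b(f)+z(f)\le 3g+s-\nu .$$
By Theorem 2.6(1), $\nu=0$. Thus $f$ is a wild Belyi map of degree at most $N$. ∎

Theorem 2.6 will follow from a statement about families of covers. Choose a smooth irreducible variety $M$, étale over $\mathcal M_g$, with universal curve $\mathcal X\to M$. Let $H_n$ be the $M$-scheme of finite type parametrizing pairs $(X,f)$, where $X$ is a fiber of $\mathcal X$ and $f:X\to\mathbb P^1$ is separable of degree $n$.

**Theorem 2.7.** *Let $S\subseteq H_n$ be an irreducible locally closed subvariety on which the branch locus (as a set) and the integer $z=z(f)$ are constant.*

1. *We have $\dim S\le z$.*
2. *Suppose that $\dim S=z$, and let $(X,f)$ be a general point of $S$. Let $D$ be a sum of at most $g$ distinct ramification points of $f$, at most one of which has $d_x$ prime to $p$. Then $h^0(D)=1$.*

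*Proof that Theorem 2.7 implies Theorem 2.6.* Let $M_s$ parametrize the fibers of $\mathcal X$ with $s$ distinct marked points. It has dimension $3g-3+s$. Since $\mathcal M_{g,s}$ is irreducible, it suffices to treat a general point of $M_s$. All sets of triples $(X,\Sigma,f)$ below have bounded degree and are constructible.

Fix a set $B\subseteq\mathbb P^1$ of $b$ points. Consider the triples with $z(f)=z$ for which $B$ contains $f(\Sigma)$ and the branch locus. The pair $(X,f)$ determines $\Sigma$ up to finitely many choices, so by Theorem 2.7(1) these triples form a set of dimension at most $z$.

Letting $B$ vary, we see that the triples with $b(f)=b$ and $z(f)=z$ form a set of dimension at most $b+z$. The group $\mathrm{PGL}_2(k)$ acts freely on the fibers of this set over $M_s$. If the set dominates $M_s$, it follows that $b+z\ge(3g-3+s)+3$. This proves (1).

For (2), let $Y$ be the set of triples in which $f$ is a wild Belyi map of degree at most $N+pg$. Let $Y_1\subseteq Y$ be the subset where some sum of $g$ distinct ramification points has $h^0\ge2$. By (2.1) and Theorem 2.7(1),
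$$\dim Y\le5g-1+s .$$
If $z(f)=5g-1+s$, then at most one $d_x$ is prime to $p$. Hence Theorem 2.7(2) gives $\dim Y_1<5g-1+s$. Over a general point of $M_s$, the fibers therefore satisfy
$$\dim Y_{(X,\Sigma)}\le2g+2,\qquad \dim (Y_1)_{(X,\Sigma)}\le2g+1. \tag{2.3}$$

Suppose that $D$ carries an admissible form $\omega$ of defect $a$ on such a pair. Choose a divisor $A_0\ge D$ of degree $g+a$ which contains the points of $\Sigma$ outside $T$. Let $A_1$ be any reduced divisor of degree $g$ disjoint from $A_0$ and $T$, and put $A=A_0+A_1$. Since $\deg A=2g+a$, the divisor $A$ is non-special and base point free, and $h^0(A)=g+a+1$.

Let $f_1\in L(T+pA)$ be a primitive of $\omega$. The functions
$$f=cf_1+u^p,\qquad c\in k,\quad u\in L(A),$$
form a vector space of dimension $g+a+2$. A general member has $df\in k^\times\omega$ and has a pole of order at least $p$ at every point of $A$. It also has a pole at every point of $T$ outside $A$. It is therefore a wild Belyi map, of degree at most $\deg(T+pA)=N+pg$.

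We recover $A_1$ from $f$ as the set of poles outside $A_0$ and $T$. Letting $A_1$ vary, we obtain a subset of $Y_{(X,\Sigma)}$ of dimension $2g+2+a$. By (2.3), $a=0$, so $D$ is reduced. All of these maps are ramified at each point of $D$. If $h^0(D)\ge2$, they all lie in $Y_1$, contradicting (2.3). ∎

## 3. Proof of Theorem 2.5

Let $F:X\to X'$ be the relative Frobenius. It identifies $k(X')$ with $k(X)^p$. We write $x'=F(x)$, so that $F^*x'=px$, and we extend this notation to divisors. The bijection $D\mapsto D'$ preserves linear equivalence.

We use the following result of Hirschowitz [Hir88]; see also [CH10].

**Theorem 3.1.** *Let $G$ be a vector bundle of rank $n$ and degree $d$ on a smooth projective curve of genus $g\ge2$. If $0<r<n$ and $e$ is an integer with*
$$rd-ne\ge r(n-r)(g-1),$$
*then $G$ has a subsheaf of rank $r$ and degree $e$.*

The statement in characteristic $p$ follows from the one in characteristic zero. The curve and the bundle lift to the Witt vectors, and the relative Quot scheme is proper.

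Fix a line bundle $Q$ on $X$ of degree $(pw+\epsilon)/2-g+1$. The bundle $F_*Q$ has rank $p$ and degree $\deg Q+(p-1)(g-1)$. The Wronskian $\sigma\wedge\tau\mapsto\sigma\,d\tau-\tau\,d\sigma$ defines an $\mathcal O_{X'}$-linear map
$$\textstyle\bigwedge^2F_*Q\longrightarrow F_*(Q^2\otimes\Omega^1_X).$$

Let $E\subseteq F_*Q$ be a subsheaf of rank two. The Wronskian is non-zero on $\det E$, because the ratio of two independent rational sections of $E$ is not a $p$-th power. By adjunction we obtain a non-zero map $F^*\det E\to Q^2\otimes\Omega^1_X$. Let $R_E$ be its divisor of zeros. Then
$$\deg R_E=\epsilon+p(w-\deg E). \tag{3.1}$$
In particular $\deg E\le w$, so rank two subsheaves of degree $w$ are saturated. Let $\mathcal Q$ be the projective Quot scheme parametrizing them.

**Proposition 3.2.** *The scheme $\mathcal Q$ is non-empty. If $\epsilon=1$, it contains a complete irreducible curve $\Gamma$ on which the morphism $E\mapsto R_E\in X$ is surjective.*

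*Proof.* If $p=2$, then $\epsilon=0$ and we take $E=F_*Q$. Suppose that $p$ is odd. We have
$$2\deg F_*Q-pw-2(p-2)(g-1)=\epsilon,$$
so $\mathcal Q$ is non-empty by Theorem 3.1. The left side equals $\chi(E^\vee\otimes (F_*Q/E))$, which is a lower bound for the local dimension of $\mathcal Q$ at $E$ [HL10, Prop. 2.2.8].

If $\epsilon=1$, we may therefore choose a complete irreducible curve $\Gamma\subseteq\mathcal Q$. Suppose that $R_E$ is constant on $\Gamma$. Then the class of $F^*\det E$ is constant. Since $F^*:\operatorname{Pic}X'\to\operatorname{Pic}X$ has finite kernel, $\det E$ is isomorphic to a fixed line bundle $\Delta$.

The inclusions $\det E\subseteq\bigwedge^2F_*Q$ now define a morphism from $\Gamma$ to the projective space of lines in $\operatorname{Hom}(\Delta,\bigwedge^2F_*Q)$. It is injective on points, since each $E$ is saturated. The Wronskian maps each line in the image isomorphically onto one fixed line in $H^0(Q^2\otimes\Omega^1_X\otimes F^*\Delta^{-1})$. Thus some linear form vanishes nowhere on a complete curve in projective space, which is impossible. ∎

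For $E\in\mathcal Q(k)$, put $E_\Sigma=E\cap F_*(Q(-\Sigma))$. This sheaf has rank two and degree at least $w-s=g-1$. By Theorem 3.1, it contains an invertible subsheaf $\ell$ of degree zero.

**Proposition 3.3.** *Let $\ell\subseteq E_\Sigma$ be invertible of degree zero, and let $\bar\ell$ be its saturation in $E$. There is an admissible form of defect $a=\deg\bar\ell$ with*
$$R=R_E\qquad\text{and}\qquad\mathcal O(W')\cong\det E\otimes\bar\ell^{-2}.$$

*Proof.* Let $T$ be the divisor of zeros of $F^*\bar\ell\to Q$. Choose a non-zero rational section $\sigma$ of $\bar\ell$ and a rational section $\tau$ of $E$ independent of $\sigma$. Define a divisor on $X'$ by
$$W'=\operatorname{div}_{\det E}(\sigma\wedge\tau)-2\operatorname{div}_{\bar\ell}(\sigma).$$
It has degree $w-2a$. Regard $\sigma$ and $\tau$ as rational sections of $Q$, and put
$$\omega=d(\tau/\sigma)=(\sigma\,d\tau-\tau\,d\sigma)/\sigma^2 .$$
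Then $\operatorname{div}\omega=pW-2T+R_E$. Together with (3.1), this gives condition (1) of Definition 2.1.

At a point $x'$, extend a generator $e_0$ of $\bar\ell$ to a basis $e_0,e_1$ of $E$. As a section of $Q$, the element $e_0$ vanishes to order $T_x$ at $x$. The Wronskian of $e_0,e_1$ thus vanishes to order at least $T_x-1$. This is condition (2).

Finally, the divisor of zeros of $F^*\ell\to Q$ contains $\Sigma$. It equals $T+pC$ for an effective divisor $C$ of degree $a$, and condition (3) follows. ∎

**Lemma 3.4.** *Embed $X$ in its Jacobian $J$. Let $C\subseteq J$ be a complete irreducible curve, and let $m_1,\dots,m_{g-1}$ be non-zero integers. Then*
$$C+[m_1]X+\dots+[m_{g-1}]X=J.$$

*Proof.* Let $V\subseteq J$ be closed and irreducible, and let $m\neq0$. If $\dim(V+[m]X)=\dim V$, then $V$ is invariant under translation by $m(x-y)$ for all $x,y\in X$. These elements generate $J$, so $V=J$. Hence each summand raises the dimension until it reaches $g$. ∎

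*Proof of Theorem 2.5.* First suppose that $\epsilon=0$ or $s\ge1$. By Proposition 3.2, we may choose $E$ with $\operatorname{supp}R_E\subseteq\Sigma$. Proposition 3.3 gives an admissible form.

If its defect is zero, Lemma 3.4 allows us to take
$$W=(s+2)P_1+P_2+\dots+P_{g-1}-P_g$$
for suitable points $P_i$. Even if some of the points coincide, all coefficients of $W$ are at least $-1$. Any reduced divisor of degree $g$ containing the $P_i$ carries the form.

If the defect is positive, we use Lemma 3.4 to take
$$W=(\deg W+g-1)P_1-P_2-\dots-P_g ,$$
where the first coefficient is non-zero by (2.2). Then $P_1+\dots+P_g$ carries the form.

Now suppose that $\epsilon=1$ and $s=0$. The pairs $\ell\subseteq E$, with $E\in\Gamma$ and $\ell$ invertible of degree zero, form a projective scheme which surjects onto $\Gamma$. Choose a complete irreducible curve $\Gamma_1$ in this scheme which also surjects onto $\Gamma$. On $\Gamma_1$, consider the classes
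$$\Lambda=\det E\otimes\ell^{-2}\qquad\text{and}\qquad\Lambda(R_E').$$
Since $R_E$ is non-constant, at least one of these classes is non-constant. Apply Lemma 3.4 on $X'$. We obtain a point of $\Gamma_1$ at which $\Lambda\cong\mathcal O(W')$, where
$$W=P_1+\dots+P_{g-1}\qquad\text{or}\qquad W=2P_1+P_2+\dots+P_{g-1}-R_E .$$

If $\ell$ is not saturated at this point, Proposition 3.3 gives a form of positive defect. Otherwise it gives a form of defect zero with this $W$. That form is carried by any reduced divisor of degree $g$ containing $R_E$ and the $P_i$. ∎

## 4. Proof of Theorem 2.7

We will bound the tangent space of $S$. The ramification points need not be separable over $S$, and we keep track of this, since it is the source of part (2).

We may replace $S$ by an irreducible variety étale over a dense open subset of $S$. Thus we may assume that $S$ is smooth, and that the ramification divisor on $\mathcal X_S$ is $\sum m_i\mathcal R_i$, where the $\mathcal R_i$ are disjoint prime divisors which are finite, flat and radicial over $S$. Let $q_i$ be the degree of $\mathcal R_i$ over $S$. It is a power of $p$. Each fiber has one ramification point $x_i$ on $\mathcal R_i$, with different exponent
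$$d_i=m_iq_i .$$

Fix a closed point $(X,f)$ of $S$, with completed local ring $A$. Write the completed local ring of $\mathcal X_S$ at $x_i$ as $A[[t]]$. The Weierstrass polynomial of $\mathcal R_i$ has degree $q_i$ and only one geometric root. It is therefore
$$t^{q_i}-a_i,\qquad a_i\in\mathfrak m_A .$$
When $q_i=1$, we change $t$ so that $a_i=0$.

Let $\varphi_i\in A[[t]]$ be the pullback of a uniformizer at the branch point $f(x_i)$. The branch locus is constant and $\mathcal R_i$ is reduced, so
$$\varphi_i\in(t^{q_i}-a_i)\qquad\text{and}\qquad \partial\varphi_i/\partial t\in(t^{q_i}-a_i)^{m_i}. \tag{4.1}$$

The following result contains part (1) of Theorem 2.7.

**Proposition 4.1.** *We have $\dim S\le z$. If equality holds, then $q_i>1$ whenever $p\mid d_i$, and the elements $a_i$ with $q_i>1$ are part of a regular system of parameters of $A$.*

*Proof.* A tangent vector to $S$ is a derivation $\delta:A\to k$. Applying it to coefficients gives $\delta\varphi_i\in k[[t]]$.

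First order deformations of $(X,f)$ with fixed target are classified by the global sections of the cokernel of $T_X\to f^*T_{\mathbb P^1}$; see [Ser06, §3.4.2]. Thus the map
$$\delta\longmapsto(\delta\varphi_i)_i\in\bigoplus_i k[[t]]/(t^{d_i})$$
is injective. Concretely, a deformation with zero image is locally trivial, and the local trivializations glue because $f$ is generically étale.

Suppose that $\delta a_i=0$. By (4.1), the series $\delta\varphi_i$ has no constant term, and its derivative is divisible by $t^{d_i}$. Its class therefore lies in the span of the $t^{pj}$ with $0<pj<d_i$. This span has dimension $\lceil d_i/p\rceil-1$.

Let $\rho$ be the rank of the linear map $\delta\mapsto(\delta a_i)_i$. We have
$$\rho\le\#\{i: q_i>1\}\le\#\{i: p\mid d_i\},$$
and so
$$\dim S\le\rho+\sum_i\left(\left\lceil d_i/p\right\rceil-1\right)\le\sum_i\lfloor d_i/p\rfloor=z .$$
If $\dim S=z$, both inequalities for $\rho$ are equalities. This gives the remaining claims. ∎

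*Proof of Theorem 2.7(2).* Assume that $\dim S=z$. For a set $I$ of indices, put $D_I=\sum_{i\in I}x_i$. The $x_i$ become sections over a finite radicial cover of $S$, so $h^0(D_I)$ is upper semicontinuous on $S$.

Suppose that the assertion fails. Then there is a set $I$, of size $r\le g$ and with at most one $d_i$ prime to $p$, such that $h^0(D_I)\ge2$ on all of $S$. Take $I$ minimal, and choose the point $(X,f)$ so that $h^0(D_{I'})=1$ for every proper subset $I'$ of $I$. Write $D=D_I$.

Then $h^0(D)=2$, and a non-constant $h\in L(D)$ has a simple pole at every point of $D$. The space
$$V=H^0(X,\Omega^1_X(-D))$$
has dimension $g-r+1>0$. We claim that
$$\text{every $\eta\in V$ vanishes to order at least $2$ at each $x_i$ with $i\in I$ and $q_i>1$.} \tag{4.2}$$

To prove this, choose a basis $\eta_1,\dots,\eta_g$ of the relative regular differentials over $A$, and write $\eta_j=\eta_{ij}(t)\,dt$ at $x_i$. The geometric generic point of $\mathcal R_i$ has coordinate $t=a_i^{1/q_i}$. Since $h^0(D_I)\ge2$ on the geometric generic fiber, the $r\times g$ matrix
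$$\bigl(\eta_{ij}(a_i^{1/q_i})\bigr)_{i\in I,\ 1\le j\le g}$$
has rank less than $r$.

Raise each entry to the $p$-th power. Put $c_i=a_i^{p/q_i}$, and let $\eta_{ij}^{(p)}$ be the series obtained by raising the coefficients of $\eta_{ij}$ to the $p$-th power. We obtain a matrix
$$\Phi=\bigl(\eta_{ij}^{(p)}(c_i)\bigr)$$
over $A_1=A[c_i:i\in I]$ whose $r\times r$ minors all vanish.

By Proposition 4.1, $A_1$ is a power series ring, and the $c_i$ with $q_i>1$ may be taken among its variables. The remaining $c_i$ are zero. The derivation $\partial/\partial c_i$ kills the coefficients of all the series $\eta^{(p)}_{i'j}$, since they are $p$-th powers. It therefore kills every row of $\Phi$ except the $i$-th.

Let $\Phi_0$ be the reduction of $\Phi$ modulo the maximal ideal. By minimality of $I$, it has rank $r-1$, and its left kernel is spanned by a vector $\lambda$ with no zero entry.

Let $\eta=\sum y_j\eta_j\in V$. The vector $v_0=(y_j^p)$ satisfies $\Phi_0v_0=0$. Some minor of $\Phi$ of size $r-1$ is a unit and all minors of size $r$ vanish, so $v_0$ lifts to a vector $v$ over $A_1$ with $\Phi v=0$. Differentiate this equation with respect to $c_i$, reduce modulo the maximal ideal, and multiply on the left by $\lambda$. The result is
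$$\lambda_i\cdot\bigl(\text{coefficient of $t\,dt$ in $\eta$ at $x_i$}\bigr)^p=0 .$$
This proves (4.2).

By Proposition 4.1, at most one $i\in I$ has $q_i=1$. Hence (4.2) shows that for $\eta\in V$, the differential $h^2\eta$ has at most one pole, and that this pole is simple. By the residue theorem, $h^2\eta$ is regular. Since $h$ has a pole at every point of $D$, it follows that $h\eta\in V$.

Thus multiplication by $h$ preserves the non-zero finite-dimensional $k$-vector space $V$. This is impossible, because $h$ is transcendental over $k$. Theorem 2.7 follows, and with it Theorem 1.1. ∎

**Remark 4.2.** We have not decided whether $\beta(X,\Sigma)\le N$ holds for every pair. A separable map can specialize to an inseparable one, so this does not follow formally from Theorem 1.1(2).

## References

[Abh57] S. Abhyankar, *Coverings of algebraic curves*, Amer. J. Math. 79 (1957).

[CH10] I. Choe and G. H. Hitching, *Secant varieties and Hirschowitz bound on vector bundles over a curve*, Manuscripta Math. 133 (2010).

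[FM02] M. D. Fried and A. Mézard, *Configuration spaces for wildly ramified covers*, Proc. Sympos. Pure Math. 70, Amer. Math. Soc., 2002.

[Hir88] A. Hirschowitz, *Problèmes de Brill–Noether en rang supérieur*, C. R. Acad. Sci. Paris Sér. I Math. 307 (1988).

[HL10] D. Huybrechts and M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge Univ. Press, 2010.

[JP15] K. Joshi and C. Pauly, *Hitchin–Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves*, Adv. Math. 274 (2015).

[Kat88] N. M. Katz, *Travaux de Laumon*, Séminaire Bourbaki, Astérisque 161–162 (1988).

[Ked05] K. S. Kedlaya, *More étale covers of affine spaces in positive characteristic*, J. Algebraic Geom. 14 (2005).

[LP08] H. Lange and C. Pauly, *On Frobenius-destabilized rank-2 vector bundles over curves*, Comment. Math. Helv. 83 (2008).

[Moc99] S. Mochizuki, *Foundations of $p$-adic Teichmüller theory*, Amer. Math. Soc. and International Press, 1999.

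[Oss05] B. Osserman, *Deformations of covers, Brill–Noether theory, and wild ramification*, Math. Res. Lett. 12 (2005).

[Oss09] B. Osserman, *Logarithmic connections with vanishing $p$-curvature*, J. Pure Appl. Algebra 213 (2009).

[Ser06] E. Sernesi, *Deformations of algebraic schemes*, Grundlehren 334, Springer, 2006.

[Wak22] Y. Wakabayashi, *An effective version of Belyi's theorem in positive characteristic*, J. Number Theory 231 (2022).

[Zap08] L. Zapponi, *On the 1-pointed curves arising as étale covers of the affine line in positive characteristic*, Math. Z. 258 (2008).
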